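\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\gothm}{\mathfrak{m}}
\newcommand{\gotho}{\mathfrak{o}}
\newcommand{\gothp}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZCar}{\mathrm{ZCar}}
\newcommand{\Reg}{\mathrm{Reg}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}

\title[Log-characteristic cycles of clean connections]{A short proof of Xiao's formula for log-characteristic cycles of clean connections}
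\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a vector bundle with a flat connection on the complement of a simple normal crossings divisor $D$ in a smooth variety of characteristic zero. Xiao proved that, when $M$ is clean, its log-characteristic cycle is determined by the irregularities and refined irregularities at the generic points of $D$. We give a short proof of this theorem in its original generality. Apart from the Hukuhara--Levelt--Turrittin theorem, which serves to define the invariants, it uses only linear algebra, elementary commutative algebra and good filtrations. The support and the multiplicities of the cycle come out of one calculation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth variety of dimension $n$ over a field $k$ of characteristic zero, let $D=\bigcup D_j$ be a simple normal crossings divisor, and let $M$ be a vector bundle of rank $d$ on $U=X-D$ with a flat connection.

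On a projective curve, the de Rham Euler characteristic of $M$ is $d\,\chi(U)$ minus the sum of the irregularities of $M$; see \cite[Theorem~2.9.9]{katz}. Kato \cite{kato} extended this formula to clean line bundles in any dimension, by computing a characteristic cycle in the logarithmic cotangent bundle $T^*\!X^{\log}$. The case of arbitrary rank is due to Xiao \cite{xiao}.

Along $D_j$, the bundle $M$ has irregularities $b_{1j}\geq\dots\geq b_{dj}\geq0$. Each positive $b_{ij}$ comes with a refined irregularity, which spans a line $\ell_{ij}$ in the fiber of $T^*\!X^{\log}$ over a geometric generic point of $D_j$. Cleanliness asks, roughly, that the suitably normalized refined irregularities have neither zeros nor poles. Under this condition, Xiao's main theorem \cite[Theorem~4.1.4]{xiao} says that the log-characteristic cycle of $M$ is
\[
\ZCar(M)=d\,[X]+\sum_j\overline{Z_j},
\]
where $[X]$ is the zero section and $\overline{Z_j}$ is the closure of the cycle whose geometric generic fiber over $D_j$ is $\sum_ib_{ij}[\ell_{ij}]$. For proper $X$ and positive $b_{ij}$, he deduces a formula for the Euler characteristic.

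The proof in \cite{xiao} first decomposes the completion of $M$ at a closed point. This relies on variation and decomposition theorems for nonarchimedean differential modules \cite{kedlaya-xiao,kedlaya,xiao-refined}, on refined irregularities over higher local fields, and on a gluing argument over several auxiliary rings. Twisted polynomials are then used to bound the fiber of the characteristic variety over the closed point. A second calculation, at the generic points of $D$, gives the multiplicities.

\vspace{5pt}
The aim of this paper is to prove the same theorem (Theorem~\ref{T:main}) without that machinery. After completing and extracting roots of the local equations $x_j$ of $D$, we proceed in three steps. Put $t=\prod_jx_j^{b_{1j}}$.

(a) There is a lattice $L$ in $M$ that is stable under $t\Delta$ for every logarithmic vector field $\Delta$. It need not be free, but $L/x_jL$ is torsion-free over $D_j$.

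(b) For a general $\Delta$ with constant coefficients, the Fitting decomposition of $t\Delta$ on the closed fiber of $L$ lifts to $L$. Cleanliness says that the part on which $t\Delta$ is invertible carries the largest irregularities, and that the other part is again clean. So we can induct on the rank.

(c) When $t\Delta$ is invertible, the lattices $t^{-\alpha}L$ form a good filtration. Its graded module is built from $L$ and the modules $L/x_jL$. Torsion-freeness rules out any component of the cycle lying over a locus of codimension $\geq2$, and the multiplicities are read off at the same time.

Step (c) gives the direct local calculation asked for in \cite[Remark~4.2.3]{xiao}.

\vspace{5pt}
Several ingredients are borrowed. The lattice in (a) and the filtration in (c) are those of \cite[\S4.4]{xiao}, which builds on \cite{kato}. Lattices cut out by conditions at the generic points of $D$ also appear in Malgrange's work \cite{malgrange}. The lifting in (b) is a form of the classical splitting lemma, proved over complete local rings and without freeness by Levelt and van den Essen \cite{LvdE}; see \cite[Lemme~2.2.1]{andre}. Andr\'e \cite{andre} and Mochizuki \cite{mochizuki} use such lemmas to decompose connections in several variables. Our contribution is the induction in (b), which derives the decomposition straight from the definition of cleanliness, and the use of torsion-freeness in (c). We include proofs of the borrowed steps, and no result of \cite{xiao} is used in the proof of the theorem.

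Among later works, Esnault and Sabbah \cite{esnault-sabbah} compute the characteristic class in $K$-theory under the stronger assumption of good formal structure, Hu and Teyssier \cite{hu-teyssier} treat the ordinary characteristic cycle on surfaces, and Wu and Zhou \cite{wu-zhou} prove a logarithmic index theorem. We know of no proof of the clean case other than Xiao's.

\subsubsection*{Structure of the paper}
Section~2 recalls the definition of the log-characteristic cycle. Section~3 introduces irregularities and cleanliness, and carries out steps (a) and (b). Section~4 states the main theorem and completes its proof with step (c).

\subsection*{Notation and convention}
A \emph{smooth pair} $(X,D)$ is a smooth irreducible variety over $k$ with a simple normal crossings divisor. Derivations are $k$-linear and continuous. We write $\bar K$ for an algebraic closure of a field $K$. Statements of \cite{xiao} are numbered as in the arXiv version, whose introduction is Section~1. The cycle we call $\ZCar(M)$ is written $\ZCar(j_*M)$ there.

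\section{Log-characteristic cycles}

In this section we fix the local setting and recall the cycle to be computed.

\subsection{Cycles of modules}
The \emph{cycle} of a finitely generated module $G$ over a noetherian ring $S$ is $[G]=\sum\length(G_\gothp)\,[\gothp]$, summed over the minimal primes of the support of $G$. We use two standard properties.

(C1) If $G$ has a finite filtration with quotients $G_\nu$, and all the primes occurring in the $[G_\nu]$ have the same height, then $[G]=\sum[G_\nu]$.

(C2) Let $g:\Spec S'\to\Spec S$ be faithfully flat, with $S'$ noetherian, and put $g^*[\gothp]=[S'/\gothp S']$. This cycle is nonzero, and by going-down all of its primes lie over $\gothp$. In particular $g^*$ is injective. Moreover $[S'\otimes_SG]=g^*[G]$.

\subsection{Logarithmic $\calD$-modules}

\subsubsection{Local setup}\label{SS:local}
Let $(A,\gothm)$ be one of the following rings, and let $0\leq m\leq n$.

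(a) (Geometric) $A=\calO_{X,z}$, for a closed point $z$ of a smooth pair $(X,D)$. We fix a regular system of parameters $x_1,\dots,x_n$ such that $D=V(x_1\cdots x_m)$ near $z$.

(b) (Formal) $A=k\llbracket x_1,\dots,x_n\rrbracket$, with $k$ algebraically closed.

Put $x=x_1\cdots x_m$ and $D_j=V(x_j)$ for $j\leq m$. Let $\Delta_l=x_l\,\partial/\partial x_l$ for $l\leq m$, and $\Delta_l=\partial/\partial x_l$ for $l>m$. Together with $A$, these commuting derivations generate the ring $\calD$ of logarithmic differential operators. It is filtered by the order, and $\gr\calD=A[\xi]=A[\xi_1,\dots,\xi_n]$, where $\xi_l$ is the symbol of $\Delta_l$. The spectrum of $A[\xi]$ is the logarithmic cotangent bundle, and $[X]$ denotes its zero section.

A \emph{differential module} is a finite projective $A[1/x]$-module $M$ with commuting actions of the $\Delta_l$ that obey the Leibniz rule. We write $d$ for its rank. A \emph{lattice} is a finitely generated $A$-submodule $L\subseteq M$ with $L[1/x]=M$.

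\begin{definition}
Choose a lattice $L$, and filter the $\calD$-module $\calD L\subseteq M$ by the submodules $\calD_\alpha L$, where $\calD_\alpha$ consists of the operators of order $\leq\alpha$. The \emph{log-characteristic cycle} of $M$ is the cycle $\ZCar(M)=[\gr\calD L]$ on $\Spec A[\xi]$. For a flat vector bundle on $X-D$, it is the cycle on $T^*\!X^{\log}$ that has this description at every closed point.
\end{definition}

Recall that a filtration on a finitely generated $\calD$-module is \emph{good} if it is exhaustive, bounded below and compatible with $\calD_\bullet$, and its graded module is finitely generated over $A[\xi]$. All good filtrations give the same cycle \cite[Lemma~D.3.1]{HTT}. The next lemma is \cite[Lemma~2.2.7]{xiao}, and we repeat its argument.

\begin{lemma}\label{L:independence}
The cycle $\ZCar(M)$ does not depend on $L$.
\end{lemma}
\begin{proof}
For $N\in\ZZ$, conjugation by $x^N$ changes each $\Delta_l$ by a constant. Hence multiplication by $x^N$ maps $\calD_\alpha L$ onto $\calD_\alpha x^NL$ and identifies the two graded $A[\xi]$-modules. Any other lattice $L'$ satisfies $x^NL\subseteq L'\subseteq x^{-N}L$ for some $N$. A good filtration on $\calD x^{-N}L$ induces good filtrations on its submodules, and
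\[
\gr\calD x^NL\subseteq\gr\calD L'\subseteq\gr\calD x^{-N}L .
\]
The outer modules have the same support and the same lengths at its generic points. So the middle one does too.
\end{proof}

\section{Differential modules}

We first define irregularities and cleanliness, in either case of \ref{SS:local}. We then decompose clean modules in the formal case.

\subsection{Differential modules over a field}

\subsubsection{Setup}
Fix $j\leq m$. Let $B_j=A/x_jA$, with fraction field $\kappa_j$. Let $\gotho_j$ be the completion of $A_{(x_j)}$, with fraction field $F_j$. Let $v$ be the valuation on $\bar F_j$ with $v(x_j)=1$; its residue field is $\bar\kappa_j$. The $\Delta_l$ extend to every finite extension of $F_j$, and they preserve its fractional ideals.

Let $V$ be a $d$-dimensional $F_j$-vector space with commuting actions of the $\Delta_l$ that obey the Leibniz rule. We use the following classical theorem; see \cite[Theorem~2.3.3 and Proposition~2.2.15]{kedlaya} or \cite[2.3 and 2.5]{andre}.

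\begin{theorem}[Hukuhara--Levelt--Turrittin]\label{T:HLT}
There is a finite extension $F'$ of $F_j$, with valuation ring $\gotho'$, such that $F'\otimes V$ is a direct sum of modules $E(\phi)\otimes\Reg$. Here $\phi\in F'$, the module $E(\phi)$ has a basis $e$ with $\Delta_le=\Delta_l(\phi)e$, and $\Reg$ has an $\gotho'$-lattice $\Reg_0$ stable under all the $\Delta_l$. If each $\phi$ is listed $\dim\Reg$ times, the resulting multiset $\phi_1,\dots,\phi_d$ is unique modulo elements of nonnegative valuation.
\end{theorem}

\subsubsection{Irregularities and refined irregularities}
The \emph{irregularities} of $V$ are the numbers $b_i=\max\{0,-v(\phi_i)\}$, ordered so that $b_1\geq\dots\geq b_d$. If $b_i>0$, the \emph{refined irregularity} $\rho_i$ is the leading term of $d\phi_i$. That is, it is the class of $(\Delta_1\phi_i,\dots,\Delta_n\phi_i)$ modulo vectors of valuation $>-b_i$. It is nonzero, since $v(\Delta_j\phi_i)=-b_i$. If $b_i=0$, we put $\rho_i=0$. For $t\in\bar F_j$ with $v(t)\geq b_i$, we regard $t\rho_i$ as a vector in $\bar\kappa_j^{\,n}$; it is zero if $v(t)>b_i$.

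These are the invariants of \cite[3.1.7 and 3.1.8]{xiao}. Indeed, $e\otimes\Reg_0$ defines a good norm in the sense used there, for which $\Delta_l$ is the scalar $\Delta_l(\phi)$ plus an operator of norm $\leq1$.

\subsubsection{Stable lattices}
Given a monomial $t$ in $x_1,\dots,x_m$, we write $\Theta_l=t\Delta_l$. A lattice, over $A$ or over a valuation ring, is \emph{$t$-stable} if every $\Theta_l$ preserves it. Note that
\begin{equation}\label{E:bracket}
[\Theta_l,\Theta_{l'}]=\Delta_l(t)\,\Theta_{l'}-\Delta_{l'}(t)\,\Theta_l,\qquad \Delta_l(t)\in\ZZ\,t .
\end{equation}
So on a $t$-stable lattice, the $\Theta_l$ become linear and commute modulo $t$.

\begin{lemma}\label{L:eigenvalues}
Assume that $v(t)\geq b_1$.

\emph{(i)} There is a $t$-stable $\gotho_j$-lattice in $V$.

\emph{(ii)} If $v(t)>0$ and $\Lambda$ is any such lattice, the joint eigenvalues of $(\Theta_1,\dots,\Theta_n)$ on $\bar\kappa_j\otimes\Lambda$ are $t\rho_1,\dots,t\rho_d$, counted with multiplicity.
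\end{lemma}
\begin{proof}
Let $\Lambda_0\subset F'\otimes V$ be the direct sum of the lattices $e\otimes\Reg_0$. On each of them, $\Theta_l$ is the scalar $t\Delta_l(\phi)\in\gotho'$ plus an operator with image in $t\Lambda_0$. So $\Lambda_0$ is $t$-stable, and $\Lambda_0\cap V$ satisfies (i). If $v(t)>0$, the reduction of $\Lambda_0$ has the eigenvalues stated in (ii).

It remains to compare $\Lambda_0$ with the $t$-stable lattice $\Lambda'=\gotho'\otimes\Lambda$. Let $\pi$ be a uniformizer of $F'$. Since $\Theta_l(\pi)\in\pi^2\gotho'$, multiplication by $\pi$ commutes with the $\Theta_l$ on reductions. So scaling a lattice does not change the eigenvalues. Next, let $\pi\Lambda_1\subseteq\Lambda_2\subseteq\Lambda_1$ be $t$-stable. Both $\Lambda_1/\pi\Lambda_1$ and $\Lambda_2/\pi\Lambda_2$ are extensions of the two modules $\Lambda_1/\Lambda_2\cong\pi\Lambda_1/\pi\Lambda_2$ and $\Lambda_2/\pi\Lambda_1$, so they have the same eigenvalues. The lattices $\Lambda_0+\pi^a\Lambda'$, for $a\in\ZZ$, join $\Lambda_0$ to a multiple of $\Lambda'$ by steps of this kind.
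\end{proof}

\subsection{Cleanliness condition}
Let $M$ be a differential module as in \ref{SS:local}. Write $b_{ij}$ and $\rho_{ij}$ for the invariants of $F_j\otimes M$. Put
\[
R_i=(b_{i1},\dots,b_{im}),\qquad x^{R_i}=x_1^{b_{i1}}\cdots x_m^{b_{im}},
\]
with any choice of roots. Then $R_1\geq\dots\geq R_d$ in each coordinate. Let $\bar B_j$ be the integral closure of $B_j$ in $\bar\kappa_j$.

\begin{definition}\label{D:clean}
We call $M$ \emph{clean} if $m=0$, or if the following holds for some $j\leq m$, after reordering the $\rho_{ij}$ that have equal $b_{ij}$. For every $i$ with $R_i\neq0$, we have $b_{ij}>0$, and the coordinates of $x^{R_i}\rho_{ij}$ lie in $\bar B_j$ and generate its unit ideal.

A flat vector bundle on $X-D$ is \emph{clean at $z$} if its localization at $z$ is clean. It is \emph{clean} if this holds at every closed point.
\end{definition}

\begin{remark}
This is \cite[Definition~3.3.6]{xiao}. There, $j$ is required to have the largest number of positive irregularities, which is our condition $b_{ij}>0$. The condition on $x^{R_i}\rho_{ij}$ is stated in the local rings, at the points above $z$, of an integral scheme finite over a neighborhood of $z$ in $D_j$. The intersection of these local rings is a subring of $\bar B_j$, in which the coordinates generate the unit ideal. As in \cite{xiao}, the condition is imposed along one component only.
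\end{remark}

\subsection{Decomposition of clean modules}
In this subsection we are in the formal case, and all the $b_{ij}$ are integers. We call a lattice $L$ \emph{saturated} if $L/x_jL$ is a torsion-free $B_j$-module for every $j\leq m$. If $L$ is $t$-stable, so is the $\gotho_j$-lattice $\gotho_j\otimes_AL$. Lemma~\ref{L:eigenvalues}(ii) therefore gives the eigenvalues on $\bar\kappa_j\otimes_AL$. For $c\in k^n$, put $\Theta_c=\sum c_l\Theta_l$.

\begin{lemma}\label{L:lattice}
For $t=x^{R_1}$, the module $M$ has a saturated $t$-stable lattice.
\end{lemma}
\begin{proof}
Choose $t$-stable lattices $\Lambda_j\subset F_j\otimes M$ by Lemma~\ref{L:eigenvalues}(i), and put
\[
L=\{w\in M\mid w\in\Lambda_j\text{ for all }j\leq m\}.
\]
This module is $t$-stable, and $L[1/x]=M$. Embed $M$ in a free module $A[1/x]^s$. For large $N$, we have $x^N\Lambda_j\subseteq\gotho_j^s$ for all $j$. Hence $x^NL\subseteq A^s$, and $L$ is finitely generated. Finally, $x_j$ is a unit in $A[1/x]$ and in $\gotho_{j'}$ for $j'\neq j$. So $L\cap x_j\Lambda_j=x_jL$, and $L/x_jL$ embeds in the $\kappa_j$-vector space $\Lambda_j/x_j\Lambda_j$.
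\end{proof}

\begin{lemma}[Splitting lemma]\label{L:splitting}
Let $t\neq1$, let $L$ be a $t$-stable lattice, and let $\Theta=\Theta_c$. Then $L=L'\oplus L''$, where $L'$ and $L''$ are $A$-submodules stable under all the $\Theta_l$, and $\Theta$ is bijective on $L'/\gothm L'$ and nilpotent on $L''/\gothm L''$.
\end{lemma}
\begin{proof}
Put $\calP=A+\sum_lA\Theta_l\subset\calD$. Since $t\in\gothm$, the operators in $\calP$ act on the finite-dimensional $k$-vector space $L_s=L/\gothm^sL$ for every $s\geq1$. Let $L_s=L_s'\oplus L_s''$ be the Fitting decomposition, with $\Theta$ bijective on $L_s'$ and nilpotent on $L_s''$.

By \eqref{E:bracket} and the Leibniz rule, $[\Theta,t^a\calP]\subseteq t^{a+1}\calP$ for all $a\geq0$. So $(\ad\Theta)^s$ kills the image of $\calP$ in the endomorphisms of $L_s$. But $\ad\Theta$ is invertible on $\Hom_k(L_s',L_s'')$ and on $\Hom_k(L_s'',L_s')$. Hence $\calP$ preserves $L_s'$ and $L_s''$. These decompositions are compatible as $s$ varies, and $L=\varprojlim L_s$.
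\end{proof}

\begin{definition}\label{D:pure}
We call $M$ \emph{pure} if $R_1=\dots=R_d$ and, for $t=x^{R_1}$, there is a saturated $t$-stable lattice $L$ such that either $t=1$, or some $\Theta_c$ is bijective on $L/\gothm L$.
\end{definition}

\begin{theorem}\label{T:decomposition}
A clean differential module is a direct sum of pure ones.
\end{theorem}
\begin{proof}
We induct on $d$. Let $t=x^{R_1}$, and take $L$ from Lemma~\ref{L:lattice}. If $t=1$, then $M$ is pure. Assume that $t\neq1$ and that Definition~\ref{D:clean} holds with $j=1$, so that $b_{11}>0$. Let $r\geq1$ be the number of indices $i$ with $R_i=R_1$.

Since $B_1$ is a complete local ring, $\bar B_1$ is local, with residue field $k$. By cleanliness, each vector $x^{R_i}\rho_{i1}$ with $i\leq r$ has nonzero image in $k^n$. So we can choose $c\in k^n$ such that $\langle c,x^{R_i}\rho_{i1}\rangle$ is a unit of $\bar B_1$ for all $i\leq r$. By Lemma~\ref{L:eigenvalues}(ii), the eigenvalues of $\Theta=\Theta_c$ on $\bar\kappa_1\otimes L$ are
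\[
\lambda_i=\langle c,t\rho_{i1}\rangle=x^{R_1-R_i}\,\langle c,x^{R_i}\rho_{i1}\rangle\in\bar B_1 .
\]
Thus $\lambda_i$ is a unit if and only if $i\leq r$.

Split $L=L'\oplus L''$ by Lemma~\ref{L:splitting}. Inverting $x$ gives a decomposition $M=M'\oplus M''$ of differential modules, in which $L'$ and $L''$ are saturated $t$-stable lattices. If $x_j$ divides $t$, then $\Theta$ is linear on $L'/x_jL'$, and it is surjective by Nakayama's lemma.

We claim that the eigenvalues on $\bar\kappa_1\otimes L'$ are units, and that those on $\bar\kappa_1\otimes L''$ are not. Let $N$ be $L'/x_1L'$ or $L''/x_1L''$, and let $\lambda$ be an eigenvalue on $\bar\kappa_1\otimes N$. Clearing denominators in an eigenvector of the transpose, we get a nonzero $B_1$-linear map $f:N\to\bar B_1$ with $f\circ\Theta=\lambda f$. Its image generates a nonzero finitely generated ideal $I$. In the first case $\Theta N=N$, so $\lambda I=I$. In the second case $\Theta^sN\subseteq\gothm N$ for some $s$, so $\lambda^sI\subseteq\gothm I$. The claim follows from Nakayama's lemma.

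The pairs $(b_{i1},\rho_{i1})$ are shared out between $M'$ and $M''$, and each pair determines its $\lambda_i$. By the claim, those with $i\leq r$ belong to $M'$ and the others belong to $M''$. In particular, $M'$ has rank $r$.

Now let $j\leq m$ be arbitrary. If $b_{1j}>0$, then $\Theta$ is surjective on $\bar\kappa_j\otimes L'$, so it has no zero eigenvalue there. By Lemma~\ref{L:eigenvalues}(ii), all irregularities of $M'$ along $D_j$ are equal to $b_{1j}$. This also holds, trivially, if $b_{1j}=0$. Therefore $M'$ is pure, and the irregularities of $M''$ along each $D_j$ are $b_{r+1,j},\dots,b_{dj}$. So the vectors attached to $M''$ are $R_{r+1},\dots,R_d$, and its refined irregularities along $D_1$ are $\rho_{r+1,1},\dots,\rho_{d1}$. Hence $M''$ is clean, and the induction hypothesis applies to it.
\end{proof}

\section{Main theorem}

\subsection{Statement of the main theorem}

\begin{definition}
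If $b_{ij}>0$, the refined irregularity $\rho_{ij}$ spans a line $\ell_{ij}$ in $\Spec\bar\kappa_j[\xi]$. By the uniqueness in Theorem~\ref{T:HLT}, the cycle $\sum_ib_{ij}[\ell_{ij}]$ is Galois invariant. It is therefore the base change of a unique cycle $Z_j$ on $\Spec\kappa_j[\xi]$, a priori with rational coefficients. Let $\overline{Z_j}$ be its closure in the logarithmic cotangent bundle, and put
\[
\ZCar'(M)=d\,[X]+\sum_j\overline{Z_j}.
\]
For a smooth pair, we use the same formula, summing over all components of $D$.
\end{definition}

The cycle $\ZCar'(M)$ is additive in direct sums, and all of its components have codimension $n$.

\begin{remark}
In \cite[Definition~4.1.1]{xiao}, the cycle $Z_j$ is written by pushing the lines forward from a finite extension and dividing by the degree. We read this as the degree of the residue field extension along which one pushes forward. This is the reading that makes the result independent of the extension, as asserted there.
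\end{remark}

\begin{theorem}[Xiao]\label{T:main}
Let $(X,D)$ be a smooth pair over a field of characteristic zero, and let $M$ be a vector bundle on $X-D$ with a flat connection. If $M$ is clean, then
\[
\ZCar(M)=\ZCar'(M).
\]
More precisely, the two cycles agree over $\Spec\calO_{X,z}$ whenever $M$ is clean at $z$.
\end{theorem}

\subsection{Reduction to the pure case}\label{S:reduction}
It suffices to prove the statement at $z$. So let $A=\calO_{X,z}$, and let $M$ be a clean differential module. Choose $h\geq1$ such that all $hb_{ij}$ are integers. An embedding of the residue field of $z$ in $\bar k$ gives a faithfully flat homomorphism
\[
A\longrightarrow\widetilde A=\bar k\llbracket y_1,\dots,y_n\rrbracket,\qquad x_l\mapsto y_l^h\ \ (l\leq m),\qquad x_l\mapsto y_l\ \ (l>m).
\]
The $\Delta_l$ extend to $\widetilde A$. Up to constant factors, which affect none of our definitions, they become the derivations attached to the $y_l$. Put $\widetilde M=\widetilde A\otimes_AM$, and let $g:\Spec\widetilde A[\xi]\to\Spec A[\xi]$ be the projection. A tilde will mark the objects attached to $\widetilde A$.

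For a lattice $L$ in $M$, flatness and the Leibniz rule give $\widetilde\calD_\alpha(\widetilde A\otimes L)=\widetilde A\otimes\calD_\alpha L$. So by (C2),
\begin{equation}\label{E:pullback}
\ZCar(\widetilde M)=g^*\ZCar(M).
\end{equation}
The decomposition of Theorem~\ref{T:HLT} along $x_j$ induces one along $y_j$. Thus $\widetilde M$ has irregularities $hb_{ij}$ and the same refined irregularities as $M$. Since $y^{hR_i}=x^{R_i}$, and $\bar B_j$ maps into the corresponding ring for $\widetilde A$, the module $\widetilde M$ is clean.

By Theorem~\ref{T:decomposition}, $\widetilde M$ is a direct sum of pure modules. Proposition~\ref{P:pure} below proves the formula for each of them. Using the direct sum of their lattices and (C1), we obtain
\begin{equation}\label{E:formal}
\ZCar(\widetilde M)=\ZCar'(\widetilde M).
\end{equation}

It remains to descend this equality. By \eqref{E:pullback}, \eqref{E:formal} and (C2), the cycle $\ZCar(M)$ is $d\,[X]$ plus components that lie over the generic points of the $D_j$. Let $W_j$ be its part over the generic point of $D_j$, viewed on $\Spec\kappa_j[\xi]$. Since $x_j=y_j^h$, the part of $g^*\ZCar(M)$ over the generic point of $V(y_j)$ is $h$ times the base change of $W_j$ to $\widetilde\kappa_j$. Over an algebraic closure of $\widetilde\kappa_j$, equation \eqref{E:formal} therefore reads
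\[
hW_j=\sum_ihb_{ij}[\ell_{ij}].
\]
Hence $W_j=Z_j$, and Theorem~\ref{T:main} is reduced to the following calculation.

\subsection{Local calculation in the pure case}

\begin{prop}\label{P:pure}
In the formal case, let $M$ be pure, with $t$ and $L$ as in Definition~\ref{D:pure}. Then $\calD L=L[1/t]$ and $\ZCar(M)=\ZCar'(M)$.
\end{prop}
\begin{proof}
If $t=1$, then $\calD L=L$, the $\xi_l$ act by zero on $\gr\calD L=L$, and both cycles are $d\,[X]$.

Assume that $t\neq1$. For $w\in L$ and $\alpha\geq0$, we have
\[
\Delta_l(t^{-\alpha}w)=t^{-\alpha-1}\big(\Theta_lw-\alpha\Delta_l(t)w\big),\qquad\Delta_l(t)\in\ZZ\,t .
\]
So $L[1/t]$ is a $\calD$-module, filtered by the $t^{-\alpha}L$ for $\alpha\geq0$. Its graded module $G$ has $G_0=L$ and $G_\alpha\cong L/tL$ for $\alpha\geq1$, and $\xi_l:G_\alpha\to G_{\alpha+1}$ is induced by $\Theta_l$. Some $\Theta_c$ is surjective on $L/tL$, by Nakayama's lemma. Hence $G_0$ generates $G$, which means that $\calD_\alpha L=t^{-\alpha}L$. This proves the first assertion, and shows that $\ZCar(M)=[G]$.

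The quotient $G/G_{>0}=L$ has cycle $d\,[X]$. The submodule $G_{>0}$ is isomorphic to $(L/tL)[s]$, where $s$ is a variable and $\xi_l$ acts as $s\Theta_l$. Choose a maximal chain of monomials from $1$ to $t$, each dividing the next. It gives a filtration of $L/tL$ with quotients of the form $uL/ux_jL$, where $u$ is a monomial and the index $j$ occurs $b_{1j}$ times. Multiplication by $u$ identifies $L/x_jL$ with this quotient. It does so compatibly with the $\Theta_l$, because $\Theta_l(u)\in tuA$. So $G_{>0}$ has a filtration whose quotients are $b_{1j}$ copies, for each $j$, of
\[
H_j=(L/x_jL)[s],\qquad\xi_l=s\Theta_l .
\]

Fix $j$ with $b_{1j}>0$. Since $L$ is saturated, $H_j$ is torsion-free over $B_j$. All of its associated primes therefore lie over the generic point of $D_j$, and $[H_j]$ is the closure of $[\kappa_j\otimes H_j]$. Now put the commuting operators $\Theta_l$ on $\bar\kappa_j\otimes L$ in triangular form. By Lemma~\ref{L:eigenvalues}(ii), this filters $\bar\kappa_j\otimes H_j$ with $d$ quotients $\bar\kappa_j[s]$, on the $i$-th of which $(\xi_1,\dots,\xi_n)$ acts as $s\cdot t\rho_{ij}$. The vector $t\rho_{ij}$ is nonzero, since $b_{ij}=b_{1j}$. So the $i$-th quotient is the coordinate ring of $\ell_{ij}$. By (C1) and (C2), we get $b_{1j}[H_j]=\overline{Z_j}$.

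All the components we have found have codimension $n$. So (C1) gives $[G]=d\,[X]+\sum_j\overline{Z_j}$.
\end{proof}

This completes the proof of Theorem~\ref{T:main}. The argument also recovers the generation statement \cite[Lemma~4.1.7]{xiao}.

\begin{corollary}\label{C:generation}
If $M$ is a clean differential module and all the $b_{ij}$ are positive, then $\calD L=M$ for every lattice $L$.
\end{corollary}
\begin{proof}
By faithful flatness, as in Subsection~\ref{S:reduction}, we may assume that we are in the formal case and that $M$ is a direct sum of pure modules. For each summand, $x$ divides $t$. So the direct sum $L_0$ of their lattices satisfies $\calD L_0=M$, by Proposition~\ref{P:pure}. Any lattice contains some $x^NL_0$, and $\calD x^NL_0=x^N\calD L_0=M$.
\end{proof}

\begin{remark}
For proper $X$, the Euler characteristic formula \cite[Corollary~4.1.5]{xiao} is deduced from Theorem~\ref{T:main} and Corollary~\ref{C:generation} by the logarithmic Kashiwara--Dubson formula and a computation with Chern classes. We have not changed that deduction, and do not repeat it.
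\end{remark}

\end{document}
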